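\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{array}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\dd}{\delta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\title{Four-Bit Flows and Planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which nowhere-zero $\F_2^k$-flows arise by labeling the cycles of a
cycle double cover and adding the two labels on each edge. On a cubic graph
every three-bit flow arises in this way. Hu\v{s}ek and \v{S}\'amal showed that
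every five-bit flow does so exactly when the graph is planar, and they left
open whether four bits already detect nonplanarity. We prove that they do:
\emph{a bridgeless cubic graph is planar if and only if every nowhere-zero
four-bit flow comes from a labeled cycle double cover}. Using quadratic testers
and a constrained flow extension lemma, we also prove that five bits
characterize planarity among 3-connected simple graphs of arbitrary degrees.
Both numbers of bits are best possible.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Label the faces of a plane graph with binary vectors, and give each edge the
sum of the labels on its two sides. The result is a flow, and every binary flow
on the graph is obtained in this way. In a nonplanar graph the cycles of a
cycle double cover can take the place of the faces, and the cover may be chosen
after the flow is known. The recent proof of the cycle double cover conjecture
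shows that, on a cubic graph, a suitable cover exists for every nowhere-zero
flow with three coordinates \cite{OpenAI,Kintali}. Does any nonplanar cubic
graph have this property for four coordinates? We show that none does.

Graphs are finite and may have parallel edges. They are connected and loopless,
except for auxiliary graphs in Sections~\ref{sec:two-bit}
and~\ref{sec:typed}. For a vertex set $X$, the set of edges with exactly one
end in $X$ is $\dd(X)$, and $\dd(v)=\dd(\{v\})$. A \emph{cycle} is a connected
2-regular subgraph, and a subgraph is \emph{even} if all its degrees are even.
We identify an even subgraph with the characteristic vector of its edge set;
these vectors form the \emph{cycle space} over $\F_2$. A \emph{cycle double
cover} is a list of cycles containing each edge exactly twice.

\begin{definition}
A \emph{$k$-bit flow} on $G$ is a map $f\colon E(G)\to\F_2^k$ each of whose $k$
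coordinates belongs to the cycle space. It is \emph{nowhere-zero} if no edge
has value $0$.
\end{definition}

\begin{definition}
A \emph{lift} of a nowhere-zero $k$-bit flow $f$ assigns to every edge $e$ a
pair of labels $P_e=\{s,s+f(e)\}\subseteq\F_2^k$ so that, at every vertex $v$,
each label belongs to $P_e$ for an even number of edges $e\in\dd(v)$. The flow
\emph{lifts} if it has a lift.
\end{definition}

On a cubic graph the three pairs at a vertex are the sides of a triangle of
labels, which is determined by $f$ up to a translation $t_v$. Lifts then
correspond to solutions of the binary system
\[
t_u+t_v+\epsilon_ef(e)=d_e\qquad(e=uv)
\]
of \cite{OpenAI,Kintali}, in which the vectors $d_e$ depend only on $f$ and on
local edge orderings; see \cite[Section~2]{HS}. Hu\v{s}ek and \v{S}\'amal
\cite[Section~3.3]{HS} report experiments suggesting the following statement,
and they leave it open.

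\begin{conjecture}[Four-bit planarity criterion]
\label{conj:four}
For every $k\geq4$, every nonplanar bridgeless cubic graph has a nowhere-zero
$k$-bit flow that does not lift.
\end{conjecture}

We prove this conjecture. We then remove the restriction on degrees: every
nonplanar 3-connected simple graph has a nowhere-zero five-bit flow that does
not lift, and here five cannot be replaced by four. The two criteria are
collected in Theorem~\ref{thm:main}.

\subsection{Related work}

Mac Lane's theorem \cite{MacLane} characterizes planarity by the existence of a
basis of the cycle space in which each edge is used at most twice. In our
terminology, a bridgeless graph is planar exactly when a flow whose coordinates
span the entire cycle space lifts. The number of coordinates in this criterion
grows with the graph. The results below replace that one flow by all flows with
a fixed number of coordinates.

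The lifting theorem for three-bit flows appears in the proofs of the cycle
double cover conjecture by OpenAI \cite{OpenAI} and Kintali
\cite[Theorem~9.1]{Kintali}; Oum \cite{Oum} gives an exposition. These papers
decide solvability of the binary system by summing local tests and regrouping
the sum over edges. We use their theorem for the sharpness of the number four,
and Lemma~\ref{lem:certificate} is a version of their certificate technique for
arbitrary degrees. The odd count that we feed into that lemma is reminiscent of
the crossing parity obstruction of van Kampen and Tutte \cite{vanKampen,Tutte}.

The closest earlier result is due to Hu\v{s}ek and \v{S}\'amal \cite{HS}. They
observe that every nowhere-zero flow on a planar cubic graph lifts. For a
nonplanar bridgeless cubic graph they construct a flow that does not lift using
$2+z$ bits, where $z$ is the number of bits needed for a nowhere-zero flow.
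This gives four bits for 3-edge-colorable graphs and five bits in general. Thus
the open case of Conjecture~\ref{conj:four} concerns graphs that are not
3-edge-colorable.

Our flow constructions rest on the decomposition behind Seymour's 6-flow
theorem \cite{Seymour}, in which one repeatedly contracts an even subgraph
joined by two edges to the part already built. We use the inductive form of
this argument found in \cite{DRS,DN}. Lemma~\ref{lem:two-bit} is a routine
variant of it, whereas Proposition~\ref{prop:typed} requires additional
reductions because it restricts the values that edges may receive.

\subsection{Proof strategy and roadmap}

In both criteria a Kuratowski subgraph supplies an obstruction, and the work
lies in making the flow nonzero on the rest of the graph without destroying
that obstruction. The argument has five stages.
\begin{enumerate}
\item \emph{Covering the complement of a subgraph.}
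Section~\ref{sec:two-bit} shows that two bits suffice outside any connected
subgraph, apart from an even subgraph that is vertex-disjoint from it.

\item \emph{The cubic obstruction.}
Section~\ref{sec:theta} reroutes a subdivision of $K_{3,3}$ until one branch
vertex is separated from the remaining theta by a three-edge cut.
Section~\ref{sec:four-bits} places two bits on the theta and follows their
labels along its paths. The cut forces one label onto all three paths, which is
impossible. This proves Conjecture~\ref{conj:four}.

\item \emph{Quadratic testers.}
Labels cannot be followed through vertices of larger degree.
Section~\ref{sec:testers} replaces that argument by a parity certificate with
six types of vertices.

\item \emph{Extension compatible with the testers.}
Section~\ref{sec:typed} assigns types and nonzero values outside a given
subgraph in a way that the certificate cannot see.
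Section~\ref{sec:five-bits} applies this to a subdivision of $K_{3,3}$.

\item \emph{The graph $K_5$.}
Section~\ref{sec:k5} shows that every nowhere-zero four-bit flow on $K_5$
lifts, while some five-bit flow does not.
\end{enumerate}

\section{Preliminaries}
\label{sec:preliminaries}

Besides Kuratowski's theorem and Menger's theorem, we use the following three
results.

\begin{theorem}[Jaeger \cite{Jaeger}, Kilpatrick \cite{Kilpatrick}]
\label{thm:eight}
Every bridgeless graph has a nowhere-zero three-bit flow.
\end{theorem}

\begin{theorem}[Hall \cite{Hall}]
\label{thm:hall}
Every nonplanar 3-connected simple graph other than $K_5$ contains a
subdivision of $K_{3,3}$.
\end{theorem}

\begin{theorem}[OpenAI \cite{OpenAI}, Kintali {\cite[Theorem~9.1]{Kintali}}]
\label{thm:three}
Every nowhere-zero three-bit flow on a cubic graph lifts.
\end{theorem}

\begin{lemma}[Lifts and covers]
\label{lem:covers}
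A nowhere-zero flow $f$ lifts if and only if there is a cycle double cover
whose span contains every coordinate of $f$.
\end{lemma}

\begin{proof}
Given a lift, put $Z_s=\{e:s\in P_e\}$ for each label $s$. Each $Z_s$ is even,
each edge lies in two of them, and $f=\sum_s s\,\mathbf 1_{Z_s}$. Decomposing
the $Z_s$ into cycles gives the required cover.

Conversely, suppose that $f=\sum_i s_i\mathbf 1_{C_i}$ for a cycle double cover
$C_1,\ldots,C_r$. If $e$ lies in $C_i$ and $C_j$, put $P_e=\{s_i,s_j\}$. These
two labels are distinct because their sum is $f(e)\neq0$. The set of edges
carrying a label $s$ is the sum of the cycles $C_i$ with $s_i=s$, so it is
even.
\end{proof}

In particular, appending zero coordinates to a flow does not affect whether it
lifts. The next consequence is the easy half of both criteria; for cubic graphs
it is observed in \cite{HS}.

\begin{corollary}[Planar graphs]
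\label{cor:planar}
Every nowhere-zero $k$-bit flow on a bridgeless planar graph lifts.
\end{corollary}

\begin{proof}
The face boundaries of a plane embedding are even subgraphs that span the cycle
space and contain each edge twice. Decompose them into cycles and apply
Lemma~\ref{lem:covers}.
\end{proof}

\begin{lemma}[Three-edge cuts carry triangles]
\label{lem:triangle}
If $|\dd(X)|=3$, then in any lift the pairs on the edges of $\dd(X)$ are
$\{r,s\}$, $\{s,t\}$ and $\{t,r\}$ for three distinct labels $r,s,t$.
\end{lemma}

\begin{proof}
Each even subgraph $Z_s$ meets the cut in zero or two edges. The six label
occurrences therefore consist of three labels occurring twice each, and no pair
repeats a label.
\end{proof}

We often build a flow in steps. If $\psi$ assigns vectors to some of the edges,
let $\partial\psi(v)$ be the sum of the assigned values over the edge-ends at
$v$, so that a loop contributes zero. We call $\psi$ \emph{balanced} at $v$ if
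$\partial\psi(v)=0$.

\begin{lemma}[Completion]
\label{lem:completion}
Let $D$ be a connected subgraph, and let $\psi$ be defined on the edges outside
$D$. Suppose that the vectors $\partial\psi(v)$, $v\in V(D)$, lie in a subspace
$U$ and have sum zero. Then the edges of $D$ can be given values in $U$ that
make $\psi$ balanced at every vertex of $D$.
\end{lemma}

\begin{proof}
Choose a spanning tree $T$ of $D$. Give an edge $e$ of $T$ the sum of the
vectors $\partial\psi(v)$ over either component of $T-e$, and give the other
edges of $D$ the value zero.
\end{proof}

A \emph{piece} of a graph is the vertex set of a component that remains after
all bridges are deleted. Contracting the pieces gives a forest, whose edges are
the bridges. Any two vertices $x,x'$ of a piece $X$ lie in a connected even
subgraph with vertices in $X$: take the union of two edge-disjoint $x$--$x'$
paths, or the single vertex $x$ if $x=x'$. We call such a subgraph a
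\emph{connector} of $x$ and $x'$.

\section{Two bits outside a subgraph}
\label{sec:two-bit}

\begin{lemma}[Two-bit extension]
\label{lem:two-bit}
Let $S$ be a nonempty connected subgraph of a bridgeless graph $G$. There are
an even subgraph $C$ and a two-bit flow $\psi$ such that no edge of $C$ has an
end in $S$, and $\psi(e)\neq0$ for every $e\notin E(S)\cup E(C)$.
\end{lemma}

\begin{proof}
Contract $S$ to a vertex $u$. A solution for the contracted graph and the
subgraph $\{u\}$ gives a solution for $G$ by Lemma~\ref{lem:completion}. We may
therefore assume that $S=\{u\}$ has no edges. We allow loops and use induction
on the number of vertices. If $u$ is the only vertex, give every loop a nonzero
value.

Suppose that $\{e,e'\}$ is an edge cut. Apply induction to $G/e$ and the image
of $u$. The resulting even subgraph and flow extend uniquely to $e$, and both
agree on $e$ and $e'$. Hence $e$ either belongs to $C$ or has nonzero value. No
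edge at $u$ other than $e$ belongs to $C$, so by parity none does.

We may now assume that $G$ is 3-edge-connected. Choose a piece $X$ of $G-u$
that is incident with at most one bridge of $G-u$. There are two edges $e=ux$
and $e'=ux'$ with $x,x'\in X$. Let $D$ be a connector of $x$ and $x'$. Delete
$E(D)\cup\{e,e'\}$ and identify $V(D)$ with $u$. The new graph is bridgeless,
since it is a contraction of $G$ with some loops removed. Let $C'$ and $\psi$
be given by induction, and view them in $G$.

Put $\sigma=\sum_{v\in V(D)}\partial\psi(v)$. Every vector in $\F_2^2$ is a sum
of two nonzero vectors, so we can give $e$ and $e'$ nonzero values with sum
$\sigma$. Complete $\psi$ on $D$ by Lemma~\ref{lem:completion}. It is now
balanced everywhere except possibly at $u$, and hence also at $u$. Finally,
take $C=C'\cup D$.
\end{proof}

\section{A theta with a three-edge cut}
\label{sec:theta}

A \emph{theta} is the union of three internally disjoint paths $X_1,X_2,X_3$
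with the same two ends, called its \emph{branch vertices}.

\begin{lemma}[Rerouting]
\label{lem:theta}
Every nonplanar cubic graph contains a theta $\Theta=X_1\cup X_2\cup X_3$ and a
vertex set $Y$, disjoint from $\Theta$, such that $\dd(Y)=\{e_1,e_2,e_3\}$ and
$e_i$ has an end in the interior of $X_i$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
By Kuratowski's theorem the graph $G$ contains a subdivision of $K_{3,3}$.
Regard it as a theta $\Theta$ with branch vertices $a,c$, together with a
vertex $t\notin V(\Theta)$ and three paths $T_1,T_2,T_3$ starting at $t$. The
path $T_i$ ends at an interior vertex $x_i$ of $X_i$, and the paths $T_i$ are
otherwise disjoint from $\Theta$ and from each other. Among all such
configurations choose one for which $T=T_1\cup T_2\cup T_3$ has the fewest
edges.

Let $Y$ be the vertex set of the component of $G-V(\Theta)$ containing $t$, and
let $e_i$ be the last edge of $T_i$. Suppose that $\dd(Y)$ has a fourth edge.
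Following a shortest path in $G[Y]$ from $V(T)\cap Y$ to that edge, we obtain a
path $Q$ from a vertex $s\in V(T)\cap Y$ to a vertex $w$ of $\Theta$ that has
no edge and no interior vertex in $T\cup\Theta$. Since $G$ is cubic, $s\neq t$
and $w\notin\{a,c,x_1,x_2,x_3\}$. We may assume that $s$ lies on $T_1$. Let
$Q'$ be the path that runs from $w$ to $s$ along $Q$ and then from $s$ to $x_1$
along $T_1$.

If $w$ lies on $X_1$, replace the segment $X_1[w,x_1]$ by $Q'$. Otherwise, by
symmetry, $w$ lies on $X_2$ between $a$ and $x_2$. In that case use the theta
with branch vertices $w,c$ and paths
\[
Q'\cup X_1[x_1,c],\qquad X_2[w,c],\qquad X_2[w,a]\cup X_3.
\]
In both cases $s,x_2,x_3$ are interior vertices of three different paths of the
new theta. The paths $T_1[t,s],T_2,T_3$ give a configuration with fewer edges
than $T$, a contradiction.
\end{proof}

\section{Four bits detect nonplanar cubic graphs}
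\label{sec:four-bits}

\begin{theorem}[Cubic obstruction]
\label{thm:cubic}
Every nonplanar bridgeless cubic graph has a nowhere-zero four-bit flow that
does not lift.
\end{theorem}

\begin{proof}
Take $\Theta$ and $Y$ from Lemma~\ref{lem:theta}, and take $C$ and $\psi$ from
Lemma~\ref{lem:two-bit} with $S=\Theta$. Define a two-bit flow $\varphi$ as
follows. Give the three paths $X_1,X_2,X_3$ the three nonzero vectors of
$\F_2^2$, one vector for each path. Give all edges of $C$ one fixed nonzero
vector, and give all other edges zero. Then $f=(\varphi,\psi)$ is a
nowhere-zero four-bit flow. Since $C$ avoids the vertices of $\Theta$,
\begin{equation}
\varphi(e)=0\quad\text{whenever $e\notin E(\Theta)$ has an end on $\Theta$.}
\label{eq:zero}
\end{equation}

Suppose that $(P_e)$ is a lift of $f$. Let $\pi\colon\F_2^4\to\F_2^2$ be the
projection onto the first two coordinates. The set $\pi(P_e)$ has one element
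if $\varphi(e)=0$, and two elements otherwise.

Consider an interior vertex of $X_i$, and let $g$ be its edge outside $\Theta$.
By Lemma~\ref{lem:triangle}, we can write $P_g=\{r,s\}$ so that the two edges
of $X_i$ at this vertex carry $\{r,t\}$ and $\{s,t\}$. By \eqref{eq:zero},
$\pi(r)=\pi(s)$. The two path edges therefore have the same projected pair, and
this pair contains $\pi(P_g)$. It follows that all edges of $X_i$ have a common
projected pair $\Lambda_i$, and that
\begin{equation}
\pi(P_{e_i})\subseteq\Lambda_i\qquad(i=1,2,3).
\label{eq:contain}
\end{equation}

At a branch vertex of $\Theta$, all three values of $\varphi$ are nonzero. The
three labels of the triangle at that vertex have distinct projections, so
$\Lambda_1,\Lambda_2,\Lambda_3$ are the sides of a triangle in $\F_2^2$. In
particular,
\begin{equation}
\Lambda_1\cap\Lambda_2\cap\Lambda_3=\varnothing.
\label{eq:empty}
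\end{equation}

Now apply Lemma~\ref{lem:triangle} to $\dd(Y)$. By \eqref{eq:zero}, $\varphi$
vanishes on all three edges of this cut, so the three labels of its triangle
have the same projection. By \eqref{eq:contain}, this projection belongs to
every $\Lambda_i$. This contradicts \eqref{eq:empty}.
\end{proof}

\section{A certificate for arbitrary degrees}
\label{sec:testers}

At a vertex of larger degree, the edges outside $\Theta$ can pass labels among
themselves, and the preceding argument breaks down. We use the following
obstruction instead.

\begin{lemma}[Odd certificate]
\label{lem:certificate}
Let $f$ be a nowhere-zero $k$-bit flow, and let each vertex $v$ have a function
$q_v\colon\F_2^k\to\F_2$. Suppose that for every edge $e=uv$ there is a bit
$\eta_e$ with
\begin{equation}
(q_u+q_v)(s+f(e))=(q_u+q_v)(s)+\eta_e\qquad\text{for all }s\in\F_2^k.
\label{eq:eta}
\end{equation}
If $\sum_e\eta_e=1$, then $f$ does not lift.
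\end{lemma}

\begin{proof}
In a lift every label occurs an even number of times at each vertex. Hence
\[
0=\sum_v\sum_{e\in\dd(v)}\sum_{s\in P_e}q_v(s)
=\sum_{e=uv}\ \sum_{s\in P_e}(q_u+q_v)(s)
=\sum_e\eta_e. \qedhere
\]
\end{proof}

Let $\F_4=\{0,1,\omega,\bar\omega\}$, where $\bar x=x^2$, and put
$\ip xy=x\bar y+\bar xy\in\F_2$. This form is $\F_2$-bilinear and alternating.
The function $x^3$ is the indicator of $x\neq0$, and
$(x+y)^3=x^3+y^3+\ip xy$. We identify $\F_2^5$ with
\[
\Gamma=\F_4\times\F_4\times\F_2
\]
and write its elements as $(a,w,z)$. Put
\[
U=\{(a,w,z)\in\Gamma:a=0\},\qquad\zeta=(0,0,1),\qquad\kappa=(1,0,0).
\]

\begin{definition}
There are six \emph{types}, divided into two \emph{sides}: the types $A_\mu$
and the types $B_\nu$, with $\mu,\nu\in\F_4\setminus\{0\}$. Their
\emph{testers} are the functions on $\Gamma$ given by
\[
q_{A_\mu}(a,w,z)=\ip a{\mu w}+a^3,\qquad
q_{B_\nu}(a,w,z)=\ip a{\nu\bar w}.
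\]
For types $\alpha,\beta$, the \emph{neutral space} $N(\alpha,\beta)$ is
\[
N(\alpha,\beta)=
\begin{cases}
\Gamma,&\alpha=\beta,\\
\{0,\zeta\},&\alpha\neq\beta\text{ are on the same side},\\
\operatorname{span}_{\F_2}\{\zeta,(0,\mu\bar\nu,0)\},
&\{\alpha,\beta\}=\{A_\mu,B_\nu\}.
\end{cases}
\]
In the last case we call $\mu\bar\nu$ the \emph{direction} of the two types.
\end{definition}

Every neutral space contains $\zeta$. For a fixed type, the directions formed
with the three types of the other side are the three nonzero elements of
$\F_4$. We also put
\begin{equation}
b_{\mu\nu}=(\bar\mu\bar\nu,\ \omega\mu\bar\nu,\ 0).
\label{eq:base}
\end{equation}
The nonzero elements of $\F_4$ have sum zero, so
$\sum_\mu b_{\mu\nu}=\sum_\nu b_{\mu\nu}=0$. Thus $b$ is a flow on $K_{3,3}$.

\begin{lemma}[Neutral and flipping translations]
\label{lem:neutral}
The function $q_\alpha+q_\beta$ is invariant under translation by every vector
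in $N(\alpha,\beta)$. Translation by $b_{\mu\nu}$ adds the constant $1$ to
$q_{A_\mu}+q_{B_\nu}$.
\end{lemma}

\begin{proof}
The case $\alpha=\beta$ is immediate, and no tester depends on $z$. It remains
to consider
\[
q=q_{A_\mu}+q_{B_\nu}=\ip a{\Delta w}+a^3,\qquad\Delta w=\mu w+\nu\bar w.
\]
The map $\Delta$ is $\F_2$-linear. With $a_0=\bar\mu\bar\nu$, we have
\[
\Delta(\mu\bar\nu)=a_0+a_0=0,\qquad
\Delta(\omega\mu\bar\nu)=(\omega+\bar\omega)a_0=a_0.
\]
The first equation gives invariance under $(0,\mu\bar\nu,0)$. Together the
equations show that $\Delta$ has image $\{0,a_0\}$, so $\ip{a_0}{\Delta w}=0$
for every $w$. Therefore
\begin{align*}
q\bigl((a,w,z)+b_{\mu\nu}\bigr)
&=\ip{a+a_0}{\Delta w+a_0}+(a+a_0)^3\\
&=\ip a{\Delta w}+\ip a{a_0}+a^3+1+\ip a{a_0}\\
&=q(a,w,z)+1. \qedhere
\end{align*}
\end{proof}

\begin{lemma}[Splitting a value]
\label{lem:split}
Let $\tau$ be a type, and let $\alpha_1,\ldots,\alpha_j$ be distinct types on
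the other side, where $j\in\{2,3\}$. Let $\rho\in U$, and assume that its
$w$-coordinate is nonzero if $j=2$. Then $\rho=r_1+\cdots+r_j$ for some nonzero
vectors $r_i\in N(\tau,\alpha_i)$.
\end{lemma}

\begin{proof}
Let $w_i$ be the direction of $\tau$ and $\alpha_i$. Any two of the $w_i$ form
a basis of $\F_4$ over $\F_2$, and when $j=3$ their sum is zero. Hence the
$w$-coordinate of $\rho$ equals $\sum_{i\in I}w_i$ for some nonempty set $I$.
Put $r_i=(0,w_i,0)$ for $i\in I$, and $r_i=\zeta$ otherwise. If the
$z$-coordinate of the sum is wrong, add $\zeta$ to one $r_i$ with $i\in I$.
\end{proof}

\section{Extending types and values}
\label{sec:typed}

In this section graphs may have loops and need not be connected. For a vertex
set $R$, we write $G/R$ for the graph obtained by identifying the vertices of
$R$.

\begin{proposition}[Neutral extension]
\label{prop:typed}
Let $R$ be a nonempty set of vertices of $G$ such that $G/R$ is connected and
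bridgeless, and let every vertex of $R$ have a type. Then the other vertices
can be given types, and there is a map
$\psi\colon E(G)\to\Gamma\setminus\{0\}$, such that:
\begin{enumerate}
\item[\textup{(i)}] $\psi$ is balanced at every vertex outside $R$;
\item[\textup{(ii)}] $\psi(e)\in N(\alpha,\beta)$ whenever the ends of $e$ have
types $\alpha$ and $\beta$;
\item[\textup{(iii)}] $\psi(e)\in U$ whenever $e$ has an end in $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $|V(G)\setminus R|$. Loops may be given the value $\zeta$
and deleted. If $R=V(G)$, give every edge the value $\zeta$.

Assume that $R\neq V(G)$. Throughout the proof, a piece means a piece of $G-R$.
A \emph{root edge} is an edge with exactly one end in $R$, and its type is the
type of that end. Two root edges are \emph{compatible} if their types are equal
or lie on different sides. In each reduction below, the new graph $G'/R'$
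arises from $G/R$ by contracting edges and deleting loops, so the induction
hypothesis applies to it.

\medskip
\noindent\textbf{Case 1: a vertex $x\notin R$ has degree two.}
Replace its edges $xp$ and $xp'$ by one edge $pp'$, and apply induction. Give
both old edges the value of the new edge, and give $x$ the type of $p$.

\medskip
\noindent\textbf{Case 2: a piece $X$ has $|X|\geq2$ and $|\dd(X)|\leq4$.}
Contract $X$, delete the edges inside it, and apply induction. Give all
vertices of $X$ the type of the contracted vertex. Complete $\psi$ on a
spanning tree of $G[X]$ as in the proof of Lemma~\ref{lem:completion}.

Each tree edge splits $\dd(X)$ into two parts, and its value is the sum over
either part. A tree cannot split four edges into two pairs in two different
ways. Hence the set $M$ of nonzero values now used inside $X$ has at most five
elements. There is a three-dimensional subspace $H$ of $\Gamma$ disjoint from
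$M$. Indeed, a subspace $H_0$ disjoint from $M$ and of dimension at most two
can be enlarged by any vector outside $H_0\cup(M+H_0)$, and this union has at
most $24<32$ elements.

By Theorem~\ref{thm:eight}, the bridgeless graph $G[X]$ has a nowhere-zero flow
with values in $H$. Adding it to $\psi$ makes every edge inside $X$ nonzero.
These edges have no end in $R$, and their two ends have the same type.

\medskip
\noindent\textbf{Case 3: two compatible root edges $e,e'$ have ends in one
piece.}
Let their types be $\alpha$ and $\beta$, and let $D$ be a connector of their
ends in that piece. Give all vertices of $D$ type $\alpha$. Apply induction to
$G-(E(D)\cup\{e,e'\})$ with $R'=R\cup V(D)$, and put
\begin{equation}
\sigma=\sum_{v\in V(D)}\partial\psi(v).
\label{eq:sigma}
\end{equation}
By (iii), all terms of this sum lie in $U$. The space $N(\alpha,\beta)\cap U$
has at least three nonzero vectors. Choose one different from $\sigma$ as
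$\psi(e')$, and put $\psi(e)=\sigma+\psi(e')$. This is a nonzero vector of $U$,
and both ends of $e$ have type $\alpha$.

Complete $\psi$ on $D$ with values in $U$, and then add $\kappa$ to every edge
of $D$. The addition preserves balance because $D$ is even, and it makes all
edges of $D$ nonzero because $\kappa\notin U$. These edges join vertices of the
same type outside $R$, so (i)--(iii) hold.

\medskip
\noindent\textbf{Case 4: a vertex $x\notin R$ has three pairwise incompatible
root edges.}
Their types are the three types of one side. Give $x$ any type of the other
side. Delete the three edges and apply induction with $R'=R\cup\{x\}$. By
(iii), $\partial\psi(x)\in U$. Lemma~\ref{lem:split} with $j=3$ gives values
for the deleted edges that make $\psi$ balanced at $x$.

\medskip
\noindent\textbf{Case 5: none of the preceding cases applies.}
Every vertex outside $R$ has degree at least three, so $|\dd(X)|\geq3$ for
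every piece $X$. Among any four root edges two are compatible, so each piece is
incident with at most three root edges.

Consider the forest of pieces. A piece that is isolated or a leaf in this
forest has $|\dd(X)|\leq4$, and is therefore a single vertex. It has at least
two root edges, and by Cases 3 and 4 it has exactly two. Consequently the
forest has no isolated nodes, and every leaf is a vertex of degree three with
two incompatible root edges. Call such a vertex a \emph{fork}.

We first record a property of a fork $x$. Suppose that its neighbor outside $R$
has been given a type $\gamma$, and that the edge to this neighbor has been
given a value $\rho\in U$ with nonzero $w$-coordinate. Let $\alpha_1,\alpha_2$
be the types of the root edges at $x$. On the side not containing
$\alpha_1,\alpha_2$ there is a type $\tau$ with $\rho\in N(\tau,\gamma)$. If
$\gamma$ is on that side, take $\tau=\gamma$; otherwise choose $\tau$ so that
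the direction of $\tau$ and $\gamma$ is the $w$-coordinate of $\rho$. Give $x$
type $\tau$. By Lemma~\ref{lem:split} with $j=2$, its root edges can be given
nonzero values satisfying (i)--(iii). Thus a fork can accept any such value
$\rho$, whatever the type of its neighbor.

Take a longest path in the forest. Let $x$ be its first node and $X$ its second
node, and let $e$ be the edge between them. At most one neighbor of $X$ in the
forest is not a leaf. Since $|\dd(X)|\geq3$, there is an edge
$e'\in\dd(X)\setminus\{e\}$ that either is a root edge or leads to a second
fork $x'$. Let $D$ be a connector of the ends of $e$ and $e'$ in $X$. Give all
vertices of $D$ one type, chosen to be the type of $e'$ if $e'$ is a root edge.

Delete $E(D)$, the edge $e'$, the fork $x$, and the fork $x'$ if it was used.
Apply induction with $R'=R\cup V(D)$, and define $\sigma\in U$ by
\eqref{eq:sigma}. Every element of $\F_4$ is a sum of two nonzero elements, so
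we can write $\sigma=\rho+\rho'$ with $\rho,\rho'\in U$ both having nonzero
$w$-coordinate. Put $\psi(e)=\rho$ and $\psi(e')=\rho'$. If $e'$ is a root
edge, it satisfies (ii) because its ends have the same type. Restore the
deleted forks using the property above, and complete $\psi$ on $D$ as in
Case~3. This finishes the induction.
\end{proof}

\section{Five bits detect a subdivision of \texorpdfstring{$K_{3,3}$}{K33}}
\label{sec:five-bits}

\begin{theorem}[General obstruction]
\label{thm:k33}
Every bridgeless graph containing a subdivision of $K_{3,3}$ has a nowhere-zero
five-bit flow that does not lift.
\end{theorem}

\begin{proof}
Let $S$ be such a subdivision in $G$. Give its branch vertices the six types,
with the sides corresponding to the bipartition of $K_{3,3}$. Let $S_{\mu\nu}$
be the path joining the branch vertices of types $A_\mu$ and $B_\nu$. Give its
interior vertices type $A_\mu$, and let $m_{\mu\nu}$ be its edge at the vertex
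of type $B_\nu$. We call these nine edges \emph{main edges}. Deleting them from
$S$ leaves six trees $T_\alpha$, one for each type $\alpha$.

Apply Proposition~\ref{prop:typed} to $G-E(S)$ with $R=V(S)$. This gives types
to all vertices and values $\psi(e)$ to all edges outside $S$. We extend $\psi$
to a flow on $G$ so that its values on $S$ lie in $U$ and
\begin{equation}
\psi(m_{\mu\nu})\in N(A_\mu,B_\nu).
\label{eq:main-neutral}
\end{equation}
The three coordinates of $\Gamma$ are treated separately.

The $a$-coordinate is zero on every edge with an end in $R$. We set it equal to
zero on $S$, and it is then balanced everywhere. The $z$-coordinate is balanced
outside $R$, so Lemma~\ref{lem:completion} extends it over the connected
graph~$S$.

For the $w$-coordinate, give $m_{\mu\nu}$ the sum of the $w$-coordinates of all
edges outside $S$ that join a vertex of type $A_\mu$ to a vertex of type
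$B_\nu$. By (ii), this sum is $0$ or $\mu\bar\nu$, which gives
\eqref{eq:main-neutral}. The total $w$-coordinate on the edges joining any two
distinct types is now zero: for different sides this holds by construction, and
for the same side it follows from (ii). Fix a type $\alpha$. The
$w$-coordinates of the vectors $\partial\psi(v)$, summed over all vertices of
type $\alpha$, consequently give zero. By (i), only the vertices of $T_\alpha$
contribute to this sum. Lemma~\ref{lem:completion} therefore extends the
$w$-coordinate over $T_\alpha$. Doing this for each $\alpha$ completes the
extension.

Let $\widehat b$ have value $b_{\mu\nu}$ on every edge of $S_{\mu\nu}$ and
value zero outside $S$. It is a flow, by the observation following
\eqref{eq:base}. Put
\[
f=\psi+\widehat b.
\]
Outside $S$, the flow $f$ equals $\psi$ and is nonzero. On $S_{\mu\nu}$ its
$a$-coordinate is $\bar\mu\bar\nu\neq0$. Thus $f$ is nowhere-zero.

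Give each vertex the tester of its type. An edge outside $S$ has its value in
the neutral space of its ends, by (ii). The same is true of an edge in a tree
$T_\alpha$, because its ends have equal types. By Lemma~\ref{lem:neutral}, all
these edges satisfy \eqref{eq:eta} with $\eta_e=0$. By
\eqref{eq:main-neutral}, each main edge has value in
$b_{\mu\nu}+N(A_\mu,B_\nu)$, so it satisfies \eqref{eq:eta} with $\eta_e=1$.
There are nine main edges. Lemma~\ref{lem:certificate} shows that $f$ does not
lift.
\end{proof}

\section{Flows on \texorpdfstring{$K_5$}{K5}}
\label{sec:k5}

The cycle space $\mathcal Z$ of $K_5$ has dimension six. Its nonzero members
are the triangles, the 4-cycles, the 5-cycles, the \emph{bowties} (two
triangles sharing one vertex), the complements of triangles, and $K_5$ itself.
No nonempty cut of $K_5$ is an even subgraph, so the standard dot product is
nondegenerate on $\mathcal Z$. Orthogonal complements in this section are taken
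within $\mathcal Z$.

\begin{proposition}[Five bits on $K_5$]
\label{prop:k5-five}
Some nowhere-zero five-bit flow on $K_5$ does not lift.
\end{proposition}

\begin{proof}
The members of $\mathcal Z$ with an even number of edges form a
five-dimensional subspace $\mathcal Z_0$. Use a basis of $\mathcal Z_0$ as the
coordinates of $f$. Every edge lies on a 4-cycle, so $f$ is nowhere-zero.

If $f$ lifts, Lemma~\ref{lem:covers} gives a cycle double cover
$C_1,\ldots,C_r$ whose span contains $\mathcal Z_0$. The total length of the
cover is $20$, so $r\leq6$. The sum of its members is zero, so their span has
dimension at most $r-1$. It follows that $r=6$ and that the span equals
$\mathcal Z_0$. Every $C_i$ then has even length, and the total length is at
least $24$, a contradiction.
\end{proof}

\begin{lemma}[Three families of covers]
\label{lem:k5-covers}
If $W$ is a 4-cycle, a bowtie, or a 5-cycle of $K_5$, then $W^\perp$ is spanned
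by a cycle double cover.
\end{lemma}

\begin{proof}
Label the vertices $0,1,2,3,4$, and write a cycle by listing its vertices in
order. By symmetry it suffices to treat one example of each kind:
\[
\begin{array}{c|l}
W&\text{cycle double cover}\\
\hline
1324&012,\ 034,\ 123,\ 134,\ 1024,\ 2304\\
012+034&013,\ 032,\ 024,\ 041,\ 1234,\ 1243\\
02413&013,\ 124,\ 230,\ 341,\ 402,\ 01234
\end{array}
\]
In each row every edge occurs twice, and every listed cycle shares an even
number of edges with $W$. Moreover, the six cycles form a connected graph when
two are joined whenever they share an edge. A subfamily with sum zero contains
both or neither of the cycles through each edge, so it is empty or consists of
all six. The span therefore has dimension five and equals $W^\perp$.
\end{proof}

\begin{proposition}[Four bits on $K_5$]
\label{prop:k5-four}
Every nowhere-zero four-bit flow on $K_5$ lifts.
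\end{proposition}

\begin{proof}
Let $L$ be the span of the coordinates of the flow $f$. Then
$\dim L^\perp\geq2$. The complement of a triangle is the sum of an edge $uv$
and the cut $\dd(\{u,v\})$, where $u,v$ are the vertices outside the triangle.
If it belonged to $L^\perp$, we would have $f(uv)=0$. Hence $L^\perp$ contains
no complement of a triangle.

The sum of two distinct triangles is a 4-cycle or a bowtie, and the sum of a
triangle and $K_5$ is the complement of that triangle. The nonzero members of
$L^\perp$ therefore cannot all be triangles or $K_5$. Thus $L^\perp$ contains a
4-cycle, a bowtie, or a 5-cycle $W$. Since $L\subseteq W^\perp$,
Lemmas~\ref{lem:k5-covers} and~\ref{lem:covers} show that $f$ lifts.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

The two obstructions differ in what they require from the rest of the graph. In
the cubic case, the degree bound carries labels along a theta, and any two
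further bits may be used to make the flow nonzero. With arbitrary degrees,
labels are compared through testers, and each additional edge must be invisible
to the testers at its ends. Proposition~\ref{prop:typed} meets that requirement
with one more bit. Combining these constructions gives the planarity criteria.

\begin{theorem}[Flow criteria for planarity]
\label{thm:main}
\leavevmode
\begin{enumerate}
\item[\textup{(a)}] Let $k\geq4$. A bridgeless cubic graph is planar if and
only if every nowhere-zero $k$-bit flow on it lifts.
\item[\textup{(b)}] Let $k\geq5$. A 3-connected simple graph is planar if and
only if every nowhere-zero $k$-bit flow on it lifts.
\end{enumerate}
Statement \textup{(a)} is false for $k=3$, and statement \textup{(b)} is false
for $k=4$. In particular, Conjecture~\ref{conj:four} holds.
\end{theorem}

\begin{proof}
All nowhere-zero flows on a bridgeless planar graph lift by
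Corollary~\ref{cor:planar}. A nonplanar bridgeless cubic graph has a four-bit
flow that does not lift by Theorem~\ref{thm:cubic}. By
Theorem~\ref{thm:hall}, a nonplanar 3-connected simple graph is $K_5$ or
contains a subdivision of $K_{3,3}$. It therefore has a five-bit flow that does
not lift, by Proposition~\ref{prop:k5-five} or Theorem~\ref{thm:k33}. All these
flows are nowhere-zero, and appending zero coordinates gives the assertions for
larger $k$. Finally, Theorem~\ref{thm:three} applied to $K_{3,3}$ shows that
(a) fails for $k=3$, and Proposition~\ref{prop:k5-four} shows that (b) fails
for $k=4$.
\end{proof}

Two questions are not answered here. We do not know whether five bits
characterize planarity among all bridgeless graphs. By Theorem~\ref{thm:k33},
only graphs without a subdivision of $K_{3,3}$ remain, such as $K_5$ with every
edge doubled. We also do not know whether $K_5$ is the only nonplanar
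3-connected simple graph on which every nowhere-zero four-bit flow lifts.

\begin{thebibliography}{99}

\bibitem{DN}
M.~DeVos and K.~Nurse, A short proof of Seymour's 6-flow theorem, preprint,
2023.

\bibitem{DRS}
M.~DeVos, E.~Rollov\'a and R.~\v{S}\'amal, A new proof of Seymour's 6-flow
theorem, \emph{J. Combin. Theory Ser. B} 122 (2017), 187--195.

\bibitem{Hall}
D.~W. Hall, A note on primitive skew curves, \emph{Bull. Amer. Math. Soc.} 49
(1943), 935--936.

\bibitem{HS}
R.~Hu\v{s}ek and R.~\v{S}\'amal, Exponentially many circuit double covers,
arXiv:2607.24724, 2026.

\bibitem{Jaeger}
F.~Jaeger, Flows and generalized coloring theorems in graphs, \emph{J. Combin.
Theory Ser. B} 26 (1979), 205--216.

\bibitem{vanKampen}
E.~R. van Kampen, Komplexe in euklidischen R\"aumen, \emph{Abh. Math. Sem.
Univ. Hamburg} 9 (1933), 72--78.

\bibitem{Kilpatrick}
P.~A. Kilpatrick, \emph{Tutte's first colour-cycle conjecture}, thesis,
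University of Cape Town, 1975.

\bibitem{Kintali}
S.~Kintali, Three-bit flows and cycle covers. Part I, arXiv:2607.14140, 2026.

\bibitem{MacLane}
S.~Mac Lane, A combinatorial condition for planar graphs, \emph{Fund. Math.} 28
(1937), 22--32.

\bibitem{OpenAI}
OpenAI, A proof of the cycle double cover conjecture, preprint, July 2026.

\bibitem{Oum}
S.~Oum, A proof of the cycle double cover conjecture by OpenAI: An exposition,
arXiv:2607.16356, 2026.

\bibitem{Seymour}
P.~D. Seymour, Nowhere-zero 6-flows, \emph{J. Combin. Theory Ser. B} 30 (1981),
130--135.

\bibitem{Tutte}
W.~T. Tutte, Toward a theory of crossing numbers, \emph{J. Combin. Theory} 8
(1970), 45--53.

\end{thebibliography}

\end{document}
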